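\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Nearly balanced planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A problem of Kupitz asks how evenly a finite planar set can be divided by a line through two of its points. We study the three-dimensional version, raised by Conlon and Lim, and show that any $n$ non-coplanar points in $\RR^3$ span a plane for which the numbers of points on the two sides differ by $O(\log n)$. Unless the points lie on two lines, the plane may be chosen to have $n/2-O(\log n)$ points on each side. Both statements come from a local theorem of Sylvester--Gallai type, in which the logarithm is best possible. We also obtain sublinear bounds for spanned hyperplanes in every dimension.
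\end{abstract}

\section{Introduction}

How close can one come to bisecting a finite set of points in $\RR^d$ using only the hyperplanes that the set spans? Here a hyperplane is \textit{spanned} by the set if it contains $d$ affinely independent points of the set. Its \textit{sides} are the two open half-spaces that it bounds, and its \textit{imbalance} is the absolute difference between the numbers of points on the two sides. For points in general position, a rotation produces a spanned hyperplane of imbalance at most one. The difficulty is that, for other sets, a rotating hyperplane may pass over many points at once.

In the plane, the question goes back to Kupitz~\cite{K79} (see also~\cite{BMP05}). Alon and Perles proved upper bounds of $O(\sqrt n)$ and $O(\log n)$, respectively, for the smallest imbalance in a set of $n$ points. Their unpublished results are reported in the paper of Pinchasi~\cite{P03}, who showed that any $n$ non-collinear points span a line with $n/2-O(\log\log n)$ points on each side. His argument also applies to pseudolines, and Conlon and Lim~\cite{CL25} proved that it is optimal in that setting.

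Conlon and Lim end their paper by asking what happens in three dimensions. A projection to the plane gives a nearly balanced plane through \textit{two} of the points. To gain a third, one would like to project from a point of the set, but this merges points, and Pinchasi's theorem fails badly for multisets. The closest earlier result that we know for spanned planes is the following theorem from~\cite{K93}.

\begin{thm}[Kupitz]\label{thm:Kup}
Any $4k+1$ non-coplanar points in $\RR^3$ span a plane with at least $k$ of the points on each side.
\end{thm}

This is sharp, as one sees by placing $2k$ points on each of two skew lines. However, it only bounds the imbalance by about $n/2$, and we are not aware of any earlier bound of the form $o(n)$. Our main result gives a logarithmic bound. It also shows that pairs of lines are the only obstacle to replacing $4k+1$ by $2k+O(\log k)$ in Theorem~\ref{thm:Kup}.

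\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that any set of $n$ non-coplanar points in $\RR^3$ spans a plane of imbalance at most $C\log n$. If the set is not contained in the union of two lines, then the plane may be chosen to have at least $n/2-C\log n$ points on each side.
\end{thm}

Two skew lines form a familiar exception. They are Motzkin's counterexample~\cite{M51} to the most direct spatial analogue of the Sylvester--Gallai theorem, and they appear again in the spatial versions of the Beck--Erd\H{o}s theorem~\cite{Do16,LPS11}.

We prove two results in higher dimensions. The first keeps a logarithmic error but prescribes only about half of the points needed to span the hyperplane. For $d=2$, it is the bound of Perles.

\begin{thm}\label{thm:half}
Let $d\geq 2$ and let $P$ be a set of $n$ points affinely spanning $\RR^d$. Then some hyperplane through $\lfloor d/2\rfloor+1$ affinely independent points of $P$ has at least $\lfloor n/2\rfloor-5(d+1)^2\log n$ points of $P$ on each side.
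\end{thm}

The number $\lfloor d/2\rfloor+1$ cannot be increased. To see this, spread the points evenly over $\lceil d/2\rceil$ generic lines, adding one generic point if $d$ is even. A hyperplane through $\lfloor d/2\rfloor+2$ of the points contains one of the lines, and hence a positive proportion of the set. For spanned hyperplanes, we can still save a power of $n$ in the imbalance.

\begin{thm}\label{thm:high}
There is an absolute constant $C$ such that, for all $d\geq 3$, any set of $n$ points affinely spanning $\RR^d$ spans a hyperplane of imbalance at most $Cn^{1-2^{3-d}}\log n$.
\end{thm}

We will work in the dual setting. A point $p\in\RR^d$ gives the linear functional
\[a_p(y)=y_0+p_1y_1+\dots+p_dy_d\]
on $\RR^{d+1}$, and the kernels of these functionals cut $\RR^{d+1}$ into cones. The open cones, or \textit{cells}, correspond to the ways of dividing the point set by an oriented hyperplane that avoids it. The one-dimensional cones, or \textit{rays}, correspond to the oriented spanned hyperplanes.

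When $d=3$, each cell is a cone over a three-dimensional polytope. Call the cell \textit{skew} if this polytope is a tetrahedron in which two opposite edges each lie on at least three of the kernels, while the other four edges each lie on exactly two. For a set with at least three points on each of two skew lines and no other points, every cell is skew. The heart of the paper is the statement that every other kind of cell is well approximated by a ray.

\begin{thm}\label{thm:local}
Consider $n$ distinct linear hyperplanes in $\RR^4$ whose intersection is the origin, and let $B$ be a cell that is not skew. Then there is a ray $v$ such that at most $K\log n$ of the hyperplanes contain $v$ or separate it from $B$, where $K=10^5$.
\end{thm}

This is best possible apart from the value of $K$, as we show in Section~\ref{sec:local}. The proof uses Euler's formula, as in Melchior's proof~\cite{Mel41} of the Sylvester--Gallai theorem, but applies it inside a random convex neighbourhood of $B$, chosen in the manner of Clarkson and Shor~\cite{CS89}. If there is no suitable ray, then the resulting inequalities are nearly tight, which forces skew cells to appear near $B$. A reflection argument then shows that $B$ is itself skew. Throughout, logarithms are natural.

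\section{Cells, ridges and weights}

In this section, we fix our terminology and establish the counting and geometric lemmas on which the proof rests.

\begin{defn}
Let $D\geq 3$. An \textit{arrangement} $\cA$ in $\RR^D$ is a set of $n$ non-zero linear functionals, no two proportional, which span the dual space. We refer to their kernels as the \textit{hyperplanes} of $\cA$. A \textit{face} is a maximal non-empty set on which $\sgn a$ is constant for each $a\in\cA$. Faces of codimension $0$, $1$ and $2$ are called \textit{cells}, \textit{walls} and \textit{ridges}, and faces of dimension $1$ are called \textit{rays}. The faces \textit{of} a cell are those contained in its closure.

We write $\mu(F)$ for the number of hyperplanes containing a face $F$. A ridge $R$ is \textit{ordinary} if $\mu(R)=2$ and \textit{multiple} otherwise. Two distinct cells are \textit{neighbours} if they have a common wall.
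\end{defn}

By the usual induction on $n$, the number of faces is at most $\sum_{i\leq D}2^i\binom ni\leq(2n+1)^D\leq n^{2D}$. Write $s(X)$ for the number of walls of a cell $X$. We always have $s(X)\geq D$, and $X$ is \textit{simplicial} if equality holds. When $D=4$, a cell is a cone over a three-dimensional polytope, so it has at most $3s(X)-6$ ridges.

In these terms, a cell in $\RR^4$ is skew if it is simplicial and has exactly two multiple ridges, which do not belong to a common wall. The linear spans of these two ridges are complementary two-dimensional subspaces, which we call the \textit{axes} of the cell.

\begin{defn}
Fix a cell $B$ and a real number $0<\lambda<1$. The \textit{cost} $c(F)$ of a face $F$ is the number of hyperplanes that contain $F$ or separate it from $B$. The \textit{weight} of $F$ is $w(F)=\lambda^{c(F)}$. We set
\[W_j=\sum_F w(F)\qquad\text{and}\qquad M_j=\sum_F\mu(F)w(F),\]
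where both sums run over the faces of codimension $j$.
\end{defn}

Note that $W_0\geq w(B)=1$ and that, if $F$ is a face of a cell $X$, then
\begin{equation}\label{eq:cost}
c(X)\leq c(F)\leq c(X)+\mu(F).
\end{equation}
The two cells that share a wall $F$ have costs $c(F)$ and $c(F)-1$. Summing over all walls, we obtain
\begin{equation}\label{eq:double}
\sum_X s(X)w(X)=(1+\lambda^{-1})W_1.
\end{equation}

The weights have a probabilistic meaning. Select each hyperplane independently with probability $1-\lambda$, and let $U$ be the set of points that lie strictly on the same side as $B$ of every selected hyperplane. We call $U$ the \textit{random cone}. It is open and convex, it contains $B$ and it is a union of faces. Moreover, each face $F$ is contained in $U$ with probability exactly $w(F)$.

\begin{lem}[Euler inequalities]\label{lem:euler}
If $D=4$, then $W_2\geq W_1-W_0$ and $M_2\leq W_1+M_3$.
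\end{lem}

\begin{proof}
Euler's formula says that if a non-empty relatively open convex set $V$ is a union of faces, then $\sum_{F\subseteq V}(-1)^{\dim V-\dim F}=1$. Applying this to the random cone and taking expectations gives
\[W_0-W_1+W_2-W_3+W_4=1.\]
Since $W_4=\lambda^n\leq 1$, the first inequality follows. For each hyperplane $H$, the same formula shows that $\sum_{F\subseteq U\cap H}(-1)^{3-\dim F}$ is $0$ or $1$. Summing over $H$ and taking expectations gives $W_1-M_2+M_3-M_4\geq 0$, which implies the second.
\end{proof}

We will also need a way of passing between cells of the same weight.

\begin{defn}
Let $R$ be a ridge. The hyperplanes containing $R$ divide the plane $\RR^D/\operatorname{span}R$ into $2\mu(R)$ open \textit{sectors}. Each sector corresponds to exactly one cell having $R$ as a ridge, and these cells all lie on the same side of every hyperplane that does not contain $R$. Number the sectors in cyclic order by the residues modulo $2\mu(R)$, with sector $0$ containing the image of $B$. The cells corresponding to sectors $j$ and $-j$ are called \textit{mirror images} of each other at $R$.
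\end{defn}

For $0\leq j\leq\mu(R)$, each of the sectors $j$ and $-j$ is separated from sector $0$ by exactly $j$ hyperplanes. Mirror images therefore have equal weight.

For the rest of the section, let $D=4$. Call a cell \textit{tame} if it and its four neighbours are simplicial. Given a tame cell $X$, we choose a basis $e_1,\dots,e_4$, with coordinates $y_1,\dots,y_4$, such that $X$ is the positive orthant. The \textit{diagram} of $X$ is the graph on $\{1,2,3,4\}$ in which $ij$ is an edge when the ridge of $X$ with $y_i=y_j=0$ is multiple. Thus, $X$ is skew exactly when its diagram is a perfect matching. The next lemma is a local form of a familiar property of Coxeter diagrams, which is also used in the study of simplicial arrangements (see, for example,~\cite{CM19}).

\begin{lem}[Support]\label{lem:support}
Let $X$ be a tame cell and suppose that $a=\sum_i\alpha_iy_i\in\cA$ has at least two non-zero coefficients. Then every $i$ with $\alpha_i\neq0$ is adjacent in the diagram to some $j$ with $\alpha_j\neq 0$.
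\end{lem}

\begin{proof}
We may assume that $a$ is positive on $X$, so that all its coefficients are non-negative. Suppose that $\alpha_i>0$ and let $X'$ be the neighbour of $X$ across $y_i=0$. Since $X'$ is simplicial, its other three walls pass through the three ridges of the common wall. Hence,
\[X'=\{y: y_i<0\text{ and }y_j+t_jy_i>0\text{ for all }j\neq i\}\]
for some real numbers $t_j$, where $t_j=0$ unless $ij$ is an edge of the diagram. The point $z$ with $z_i=-1$ and $z_j=t_j$ for $j\neq i$ lies in the closure of $X'$. The only hyperplane separating $X$ from $X'$ is $y_i=0$, so $a(z)\geq0$. That is, $\sum_{j\neq i}\alpha_jt_j\geq\alpha_i>0$, and so $\alpha_j$ and $t_j$ are both non-zero for some $j$.
\end{proof}

Suppose now that $X$ is tame and skew, and order the coordinates so that the edges of its diagram are $12$ and $34$. Write $\RR^4=\RR^2\times\RR^2$, with coordinates $(y_1,y_2)$ on the first factor and $(y_3,y_4)$ on the second. Then $X=S_1\times S_2$, where $S_1$ and $S_2$ are the positive quadrants, and the multiple ridges of $X$ are
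\[R_1=\{0\}\times S_2\qquad\text{and}\qquad R_2=S_1\times\{0\}.\]
We regard the sectors at $R_i$ as subsets of the $i$th factor, so that $S_i$ is one of them. The following two lemmas use this notation.

\begin{lem}[Rotation]\label{lem:rotate}
Let $X$ be a tame skew cell. Each of the rays spanned by $e_3$ and $e_4$ lies on exactly $\mu(R_1)+1$ hyperplanes. Moreover, every simplicial cell having $R_1$ as a ridge is of the form $S\times S_2$, where $S$ is a sector at $R_1$. The symmetric statements hold for $R_2$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:support}, a functional in $\cA$ with $\alpha_4=0$ and $\alpha_3\neq0$ is a multiple of $y_3$. Hence, $y_3=0$ is the only hyperplane that contains $e_4$ but not $R_1$. Similarly, $y_4=0$ is the only one that contains $e_3$ but not $R_1$. This proves the first statement.

If a simplicial cell has $R_1$ as a ridge, then two of its walls pass through $R_1$ and bound its sector. Each of the other two passes through one of $e_3$ and $e_4$ but not through $R_1$, so these walls lie in $y_4=0$ and $y_3=0$. Since $y_3$ and $y_4$ are positive on $R_1$, the second statement follows.
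\end{proof}

The last lemma lets us recover the shape of $B$ from that of a cell which may be some distance away.

\begin{lem}[Framing]\label{lem:frame}
Let $X$ be a tame skew cell such that, for $i=1,2$,
\begin{itemize}
\item the mirror image of $X$ at $R_i$ is simplicial,
\item $\mu(R_i)\geq 2c(X)+1$.
\end{itemize}
Then $B$ is skew.
\end{lem}

\begin{proof}
Orient the numbering at $R_i$ so that $S_i$ is sector $j_i$ with $0\leq j_i\leq\mu(R_i)$, and note that $j_i\leq c(X)$. Let $T_i$ be sector $0$ and $S_i'$ sector $-j_i$. By Lemma~\ref{lem:rotate}, the two mirror images are $S_1'\times S_2$ and $S_1\times S_2'$. Since $2j_i+1\leq\mu(R_i)$, the sectors $-j_i,\dots,j_i$ lie in a half-plane. Hence, a linear functional that is positive on $S_i$ and $S_i'$ is positive on $T_i$. If $j_i\geq1$, it is also positive on both boundary rays of $T_i$.

Call $a\in\cA$ \textit{mixed} if it vanishes on neither $R_1$ nor $R_2$. Such a functional has the form $a_1(y_1,y_2)+a_2(y_3,y_4)$ with $a_1$ and $a_2$ both non-zero. Choose its sign so that it is positive on $X$. It is then positive on both mirror images. As the sectors are open cones, it follows that $a_i$ is positive on $S_i$ and $S_i'$ for $i=1,2$. Therefore, $a$ is positive on $T_1\times T_2$. The functionals that are not mixed also have no zeros on $T_1\times T_2$. Since this set is convex and contains $B$, we conclude that $B=T_1\times T_2$.

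If $j_1=j_2=0$, then $B=X$ and we are done. Otherwise, every mixed functional, signed as above, is positive on the product of a boundary ray of $T_1$ and a boundary ray of $T_2$. The four ridges of $B$ of this form are therefore ordinary. The remaining ridges $\{0\}\times T_2$ and $T_1\times\{0\}$ have the same spans as $R_1$ and $R_2$, so they are multiple.
\end{proof}

\section{The local step}\label{sec:local}

We now prove Theorem~\ref{thm:local} by finding a cell to which Lemma~\ref{lem:frame} applies. If every ray has large cost, then the Euler inequalities say that the weighted average number of walls of a cell is at most slightly more than four. Since no cell has fewer than four walls, almost all of the weight must be on simplicial cells.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Set $k=K\log n$ and suppose that every ray has cost greater than $k$. We must show that $B$ is skew. Take $\eps=1/1000$ and $\lambda=1-\eps$, so that $\lambda^{k/4}\leq n^{-25}$. There are at most $n^8$ faces, while $n\geq4$ and $W_0\geq1$, so
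\begin{equation}\label{eq:tail}
M_3\leq\eps W_0\qquad\text{and}\qquad\sum_{X:\,c(X)>k/4}w(X)\leq\eps W_0.
\end{equation}

\medskip\noindent
\textbf{Step 1:} Almost all cells are simplicial.

\medskip\noindent
By Lemma~\ref{lem:euler} and~\eqref{eq:tail},
\[2(W_1-W_0)\leq 2W_2\leq M_2\leq W_1+\eps W_0,\]
so $W_1\leq(2+\eps)W_0$. Together with~\eqref{eq:double}, this gives
\begin{equation}\label{eq:squeeze}
4W_0\leq\sum_Xs(X)w(X)\leq\frac{2W_1}{\lambda}\leq(4+7\eps)W_0.
\end{equation}
In particular, $\sum_X(s(X)-4)w(X)\leq7\eps W_0$. Let $\mathcal N$ be the set of non-simplicial cells and write $r(X)$ for the number of ridges of $X$. For $X\in\mathcal N$, we have $s(X)\leq5(s(X)-4)$ and $r(X)\leq3s(X)-6\leq9(s(X)-4)$. Hence,
\begin{equation}\label{eq:bad}
\sum_{X\in\mathcal N}s(X)w(X)\leq35\eps W_0\qquad\text{and}\qquad\sum_{X\in\mathcal N}r(X)w(X)\leq63\eps W_0.
\end{equation}

Call a cell \textit{good} if it is tame, its cost is at most $k/4$ and all of its mirror images are simplicial. A neighbour of a cell $X$ has weight at most $w(X)/\lambda$ and a mirror image of $X$ has weight $w(X)$. By~\eqref{eq:tail} and~\eqref{eq:bad}, the simplicial cells that are not good therefore have total weight at most
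\begin{equation}\label{eq:notgood}
(1+35/\lambda+63)\eps W_0\leq100\eps W_0.
\end{equation}

\medskip\noindent
\textbf{Step 2:} Some good cell has at least four ordinary ridges.

\medskip\noindent
The quantity $3-\mu(R)$ is $1$ for an ordinary ridge and at most $0$ for a multiple one. By Lemma~\ref{lem:euler} and~\eqref{eq:tail}, the total weight of the ordinary ridges is thus at least
\[3W_2-M_2\geq2W_1-(3+\eps)W_0\geq(1-5\eps)W_0,\]
where we used the bound $W_1\geq2\lambda W_0$ from~\eqref{eq:squeeze}. Each ordinary ridge belongs to four cells, and by~\eqref{eq:cost} each of them has at least the weight of the ridge. Writing $o(X)$ for the number of ordinary ridges of $X$, we obtain
\[\sum_Xo(X)w(X)\geq(4-20\eps)W_0.\]
By~\eqref{eq:bad} and~\eqref{eq:notgood}, the cells that are not good contribute at most $(63+6\cdot100)\eps W_0$ to this sum. Since $4-683\eps>3$, there is a good cell $X$ with $o(X)\geq4$.

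\medskip\noindent
\textbf{Step 3:} This cell frames $B$.

\medskip\noindent
The diagram of $X$ has at most two edges. Suppose that it has an independent set of size three, say $\{1,2,3\}$. By Lemma~\ref{lem:support}, the only hyperplanes containing $e_4$ are then $y_1=0$, $y_2=0$ and $y_3=0$. By~\eqref{eq:cost}, the ray spanned by $e_4$ has cost at most $k/4+3\leq k$, contrary to our assumption. The diagram must therefore be a perfect matching, so $X$ is skew.

With the notation of Lemma~\ref{lem:rotate}, the ray spanned by $e_4$ has cost at most $c(X)+\mu(R_1)+1$. Since this cost exceeds $k$, we have
\[\mu(R_1)>3k/4-1\geq 2c(X)+1,\]
and the same holds for $R_2$. Lemma~\ref{lem:frame} now shows that $B$ is skew.
\end{proof}

To see that the logarithm is needed, let $Q_i$ be the regular polygon circumscribed about the unit circle and touching it at the $2^{i+1}$th roots of unity. Let $A$ be the set of all vertices of $Q_1,\dots,Q_r$. For $p\in A$, the line $\{z:z\cdot p=1\}$ meets the unit disc in the chord joining the two points of tangency next to $p$. No two of these chords meet in the open disc. It follows that every line through two points of $A$ meets the closed disc, since a line missing it has the form $\{p:z\cdot p=1\}$ with $|z|<1$. Each closed half-plane bounded by a line through two points of $A$ thus contains a vertex of every $Q_i$.

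Now place $A$ in a plane in $\RR^3$ and add one point outside this plane, giving $n=2^{r+2}-3$ points in all. Every closed half-space bounded by a spanned plane contains at least $r$ of the points. If $B$ is the cell on which all the functionals $a_p$ are positive, this says that every ray has cost at least $r\geq\log_2n-2$. But $B$ has five walls, one for each vertex of the convex hull, so it is not skew.

\section{The full argument}

To deduce Theorem~\ref{thm:main}, we apply Theorem~\ref{thm:local} to all the nearly balanced cells at once. It will be useful later to let the hyperplanes carry masses of either sign.

\begin{defn}
Given an arrangement $\cA$ and a real \textit{mass} $\nu_a$ for each $a\in\cA$, the associated \textit{balance function} is
\[f(y)=\sum_{a\in\cA}\nu_a\sgn a(y).\]
It is odd and it is constant on each face.
\end{defn}

\begin{lem}\label{lem:global}
Let $\cA$ be an arrangement of $n$ hyperplanes in $\RR^4$ with masses of absolute value at most $t$. Then at least one of the following holds:
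\begin{enumerate}
\item There are a cell $B$ with $|f(B)|\leq4t$ and a ray whose cost with respect to $B$ is at most $K\log n$.
\item There are complementary two-dimensional subspaces $A_1$ and $A_2$ such that every hyperplane contains one of them.
\end{enumerate}
In either case, some ray $v$ satisfies $|f(v)|\leq(4+2K\log n)t$.
\end{lem}

\begin{proof}
Suppose that (1) fails. By Theorem~\ref{thm:local}, every cell with $|f|\leq4t$ is skew. Call a cell \textit{central} if $|f|\leq2t$ on it. The values of $f$ on neighbouring cells differ by at most $2t$, so a central cell and all its neighbours are skew. In particular, central cells are tame.

We first show that two central cells with a common ridge have the same axes. By Lemma~\ref{lem:rotate}, any skew cell that shares a multiple ridge with a central cell $X$ has the same axes as $X$. This applies to every neighbour of $X$, because each wall of $X$ passes through one of its multiple ridges. Finally, two cells sharing an ordinary ridge are equal, are neighbours or have a common neighbour, so this case follows too.

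Choose a three-dimensional subspace containing no ray of $\cA$ and let $\Sigma$ be its unit sphere. The hyperplanes meet $\Sigma$ in distinct great circles. These divide $\Sigma$ into regions, arcs and vertices, which lie in cells, walls and ridges, respectively. Colour each region by the sign of $f$, using the sign of a fixed member of $\cA$ instead where $f=0$. Antipodal regions then have opposite colours. Let $Z$ be the union of the closed arcs that lie between regions of different colours. This set is non-empty, $Z=-Z$ and the cells on both sides of each of its arcs are central.

We claim that some connected component $Z_0$ of $Z$ satisfies $Z_0=-Z_0$. Otherwise, the components come in antipodal pairs, so there is a continuous odd function from $Z$ to $\{-1,1\}$. Extending it continuously and taking the odd part, we get a continuous odd function $g:\Sigma\to\RR$ with no zeros on $Z$. The colouring extends to a locally constant function on $\Sigma\setminus Z$. Multiplying it by the distance to $Z$ gives a continuous odd function $h:\Sigma\to\RR$ that vanishes only on $Z$. But then $(g,h)$ has no zeros, contradicting the Borsuk--Ulam theorem.

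Since $Z_0$ is connected, all the cells bordering its arcs have the same axes, say $A_1$ and $A_2$. Let $H$ be any hyperplane of $\cA$. As $Z_0$ is connected and symmetric, it meets $H$. Hence, $H$ contains a wall or a ridge of a skew cell with axes $A_1$ and $A_2$. If this is a multiple ridge, then $H$ contains an axis. If it is a wall or an ordinary ridge, then $H$ is spanned by a wall of the cell, and again it contains an axis. This proves (2).

It remains to find $v$. In case (1), the given ray satisfies $|f(v)-f(B)|\leq2tK\log n$. In case (2), the hyperplanes containing $A_2$ meet $A_1$ in distinct lines. The values of $f$ on consecutive rays in $A_1$ therefore differ by at most $2t$. Since $f$ is odd, one of these rays has $|f(v)|\leq t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be the point set. Since $P$ is not coplanar, the functionals $a_p$ with $p\in P$ form an arrangement in $\RR^4$. Give each of them mass $1$. A ray $v$ lies on three hyperplanes with linearly independent functionals, so it defines a plane spanned by $P$, and this plane has imbalance $|f(v)|$. The first statement therefore follows from Lemma~\ref{lem:global}.

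In case (2) of the lemma, the functionals lie in the union of two two-dimensional subspaces, so $P$ lies on two lines. If $P$ does not lie on two lines, then case (1) holds. At least $n/2-2$ of the functionals are positive on $B$ and at least $n/2-2$ are negative. All but at most $K\log n$ of them have the same sign on the given ray, so the corresponding plane has at least $n/2-2-K\log n$ points on each side.
\end{proof}

\section{Higher dimensions}

For Theorem~\ref{thm:half}, we use the random cone together with the following inequality. It is a geometric case of the bound of Haussler, Littlestone and Warmuth~\cite{HLW94} on the edge density of one-inclusion graphs, and we include the short proof.

\begin{lem}\label{lem:density}
Suppose that finitely many hyperplanes divide an open convex set $U$ into $V$ cells, with $E$ walls between them. If no intersection of the hyperplanes of codimension greater than $m$ meets $U$, then $E\leq mV$.
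\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Insert the hyperplanes that meet $U$ one at a time. When $H$ is inserted, suppose that the earlier hyperplanes divide $U\cap H$ into $V'$ cells with $E'$ walls. By induction, $E'\leq(m-1)V'$. The insertion splits $V'$ cells in two, creates $V'$ new walls and splits at most $E'$ old walls in two. Thus, $V$ increases by $V'$ and $E$ increases by at most $mV'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Set $D=d+1$ and $m=\lfloor d/2\rfloor$, so that $D\geq2m+1$. In the arrangement formed by the functionals $a_p$, let $B$ be a cell on which exactly $\lfloor n/2\rfloor$ of them are positive. It suffices to find a face of codimension $m+1$ and cost at most $5D^2\log n$, since any point of such a face defines a hyperplane with the required properties.

Take $\lambda=2m/(2m+1)$ and let $q$ be the probability that the random cone $U$ contains a face of codimension $m+1$. If $U$ contains no such face, then, being open, it meets no intersection of codimension greater than $m$. Taking expectations in Lemma~\ref{lem:density}, we get $W_1\leq mW_0+n^{2D}q$. By~\eqref{eq:double},
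\[(2m+1)W_0\leq\Big(2+\frac1{2m}\Big)W_1\leq\Big(2m+\frac12\Big)W_0+3n^{2D}q.\]
As $W_0\geq1$, this implies that $q\geq n^{-2D}/6$. By the union bound, some face of codimension $m+1$ has weight at least $n^{-4D}/6\geq n^{-5D}$. Since $\log(1/\lambda)\geq1/D$, its cost is at most $5D^2\log n$.
\end{proof}

For Theorem~\ref{thm:high}, we reduce the dimension one step at a time. A \textit{pencil} of an arrangement is the set of all its hyperplanes that contain a given ridge. Two distinct pencils have at most one member in common. If $H$ is one of the hyperplanes, then the others induce an arrangement in $H$, with one hyperplane for each pencil containing $H$. The restriction of a balance function to $H$ is a balance function for this arrangement, in which the mass belonging to a pencil $L$ is a signed sum of the masses in $L\setminus\{H\}$. In particular, the sum of the absolute values of the masses does not increase.

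\begin{lem}[Restriction]\label{lem:restrict}
Let $D\geq 4$ and consider an arrangement in $\RR^D$ with $|\nu_a|\leq t$ for all $a$ and $\sum_a|\nu_a|\leq N$, where $t,N>0$. Then it has a hyperplane $H$ for which all the induced masses have absolute value at most $2\sqrt{Nt}$.
\end{lem}

\begin{proof}
The claim is trivial if $t>N$, so we may assume that $u=\sqrt{Nt}$ is at least $t$. Call a pencil $L$ \textit{heavy} if $\sum_{a\in L}|\nu_a|>2u$. There are fewer than $\sqrt{N/t}$ heavy pencils. Indeed, among any $\lceil\sqrt{N/t}\,\rceil$ of them, each would have absolute mass greater than $2u-t\sqrt{N/t}=u$ outside the others, making a total greater than $N$.

If there is no heavy pencil, then any $H$ will do. Otherwise, fix a heavy pencil $L$ and call a member of $L$ \textit{free} if it belongs to no other heavy pencil. The members that are not free have total absolute mass at most $t\sqrt{N/t}=u$, so there is a free member. The function $f_L=\sum_{a\in L}\nu_a\sgn a$ is defined on the plane obtained by factoring out the common intersection of $L$, in which the members of $L$ become distinct lines. Consider the rays of the free lines in cyclic order. The values of $f_L$ on consecutive rays differ by at most $2t+2u\leq4u$. Since $f_L$ is odd, we have $|f_L|\leq2u$ on some free member $H$.

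The mass induced on $H$ by $L$ thus has absolute value at most $2u$. The same is true for every other pencil containing $H$, as none of them is heavy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Start with the functionals $a_p$ in $\RR^{d+1}$, each with mass $1$, and apply Lemma~\ref{lem:restrict} repeatedly with $N=n$. After $j$ steps, all masses have absolute value at most $(4n)^{1-2^{-j}}$. After $d-3$ steps, we have an arrangement of at most $n$ hyperplanes in a four-dimensional space. By Lemma~\ref{lem:global}, it has a ray $v$ with
\[|f(v)|\leq(4+2K\log n)(4n)^{1-2^{3-d}}.\]
This is also a ray of the original arrangement, so it defines a spanned hyperplane of imbalance $|f(v)|$.
\end{proof}

\section{Concluding remarks}

Although Theorem~\ref{thm:local} is sharp, we have not determined the correct order of the imbalance in Theorem~\ref{thm:main}. Lower bounds in the plane do carry over to space. Suppose that every line spanned by a non-collinear planar set $A$ has imbalance at least $2k$. Add $k$ points on an open half-line that starts at a point of $A$ and leaves its plane. The plane of $A$ then has imbalance $k$. Every other spanned plane meets it in a line spanned by $A$, and so has imbalance at least $k$. Thus, planar sets of unbounded imbalance, as conjectured in~\cite{CL25}, rule out a constant bound in $\RR^3$. It would be interesting to know whether Pinchasi's bound of $O(\log\log n)$ holds there. By the example in Section~\ref{sec:local}, such a bound cannot come from improving Theorem~\ref{thm:local} alone. Our method also gives no improvement for the other question in~\cite{CL25}, where the plane need only pass through two points.

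Dimension three is the borderline case for our argument. If the random cone contains no ray, then Lemma~\ref{lem:density} bounds the average number of walls of a cell by roughly $2(d-1)$, whereas every cell has at least $d+1$ walls. These estimates are incompatible for $d=2$ and coincide for $d=3$, but they leave room for $d\geq4$. Even so, we expect that Theorem~\ref{thm:high} is far from the truth.

\begin{conj}
For every $d\geq4$, there is a constant $C_d$ such that any set of $n$ points affinely spanning $\RR^d$ spans a hyperplane of imbalance at most $(\log n)^{C_d}$.
\end{conj}

\begin{thebibliography}{99}

\bibitem{BMP05} P. Brass, W. Moser and J. Pach, \textit{Research problems in discrete geometry}, Springer, New York, 2005.

\bibitem{CS89} K. L. Clarkson and P. W. Shor, Applications of random sampling in computational geometry, II, \textit{Discrete Comput. Geom.} \textbf{4} (1989), 387--421.

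\bibitem{CL25} D. Conlon and J. Lim, Everywhere unbalanced configurations, \textit{Adv. Math.} (2025), Paper No. 110445, arXiv:2308.02466.

\bibitem{CM19} M. Cuntz and P. M\"ucksch, Supersolvable simplicial arrangements, \textit{Adv. in Appl. Math.} \textbf{107} (2019), 32--73.

\bibitem{Do16} T. Do, Extending Erd\H{o}s--Beck's theorem to higher dimensions, arXiv:1607.00048.

\bibitem{HLW94} D. Haussler, N. Littlestone and M. K. Warmuth, Predicting $\{0,1\}$-functions on randomly drawn points, \textit{Inform. and Comput.} \textbf{115} (1994), 248--292.

\bibitem{K79} Y. S. Kupitz, \textit{Extremal problems in combinatorial geometry}, Lecture Notes Series 53, Aarhus University, 1979.

\bibitem{K93} Y. S. Kupitz, Separation of a finite set in $\RR^d$ by spanned hyperplanes, \textit{Combinatorica} \textbf{13} (1993), 249--258.

\bibitem{LPS11} B. D. Lund, G. B. Purdy and J. W. Smith, A bichromatic incidence bound and an application, \textit{Discrete Comput. Geom.} \textbf{46} (2011), 611--625.

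\bibitem{Mel41} E. Melchior, \"Uber Vielseite der projektiven Ebene, \textit{Deutsche Math.} \textbf{5} (1941), 461--475.

\bibitem{M51} Th. Motzkin, The lines and planes connecting the points of a finite set, \textit{Trans. Amer. Math. Soc.} \textbf{70} (1951), 451--464.

\bibitem{P03} R. Pinchasi, Lines with many points on both sides, \textit{Discrete Comput. Geom.} \textbf{30} (2003), 415--435.

\end{thebibliography}

\end{document}
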